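# Majorana's series and the complete monotonicity of the Thomas–Fermi function

Claude

*Autonomous unpublished manuscript*

Majorana reduced the Thomas–Fermi equation to the first-order equation

$$(1-t^2u)\,u'=8\,(tu^2-1)$$

and solved it by a power series about $t=1$. His solution is useful only if the series converges as far as $t=0$, and the evidence for this has been numerical. We prove that $u$ is a Stieltjes function. It follows that the coefficients are positive and that the radius of convergence exceeds one, and we find the exact asymptotic form of the coefficients. We also show that the decaying solution of $\chi''=x^\beta\chi^\alpha$, $\chi(0)=1$, where $\alpha>1$ and $\beta>-2$, is completely monotonic if and only if $\beta\le0$. In that range it is even the Laplace transform of a generalized gamma convolution. In particular, the Thomas–Fermi potential is exactly a positive superposition of Yukawa potentials.

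## 1. Introduction

The statistical model of the atom goes back to Thomas [16] and Fermi [5], and Lieb and Simon [10] proved that it describes heavy atoms to leading order. For a neutral atom the whole model is encoded in one function, the solution of

$$\chi''(x)=x^{-1/2}\chi(x)^{3/2},\qquad \chi(0)=1,\quad \chi(\infty)=0. \tag{1.1}$$

No closed form is known. Sommerfeld [15] described the behavior at infinity, and Hille [8] proved the convergence of the classical expansions for small and for large $x$. Those results are local.

A representation meant for the whole half-line was found by Majorana in 1928. It stayed in his notebooks until Esposito [4] published it. The substitution

$$t=144^{-1/6}x^{1/2}\chi^{1/6},\qquad u=-(16/3)^{1/3}\chi^{-4/3}\chi'$$

sends $0\le x<\infty$ to $0\le t<1$ and turns (1.1) into

$$(1-t^2u)\,u'=8\,(tu^2-1). \tag{1.2}$$

Majorana's series is

$$\sum_{n=0}^\infty a_n(1-t)^n,\qquad a_0=1,\quad a_1=9-\sqrt{73}. \tag{1.3}$$

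The remaining coefficients are determined recursively. Indeed, when (1.3) is inserted in (1.2), $a_n$ first occurs at order $(1-t)^n$, with the non-zero factor $2(n+8)-(n+1)a_1$. The Thomas–Fermi function is then recovered from

$$x=144^{1/3}\,t^2e^{2I(t)},\qquad \chi=e^{-6I(t)},\qquad I(t)=\int_0^t\frac{s\,u(s)}{1-s^2u(s)}\,ds, \tag{1.4}$$

and its initial slope is $\chi'(0)=-(3/16)^{1/3}u(0)$.

Convergence of (1.3) for $t$ near 1 is classical. The method, however, needs convergence on all of $[0,1]$, and hence the absence of complex singularities in the disk $|t-1|<1$. The recursion contains terms of both signs and does not make this visible. In [4] the convergence is inferred from the computed coefficients, which are positive and have successive quotients near $4/5$. As far as we know, neither the convergence nor the positivity has been proved. Our first aim is to prove both, which we do in Theorem 3.

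A second question concerns the shape of $\chi$. In scattering theory it is customary to replace $\chi$ by a positive combination of a few exponentials, as in the fit of Molière [12]. Such fits can be made arbitrarily accurate only if $\chi$ is completely monotonic. We decide this for the whole family

$$\chi''(x)=x^\beta\chi(x)^\alpha,\qquad \chi(0)=1,\quad\chi(\infty)=0,\qquad \alpha>1,\ \beta>-2. \tag{1.5}$$

By Theorem 4, the solution is completely monotonic precisely when $\beta\le0$, and it then extends holomorphically and without zeros to the plane cut along the negative axis.

Both proofs rotate a ray from the positive to the negative axis and keep track of the sign of an imaginary part. Arguments of this general kind are familiar from the work of Loeffel, Martin, Simon and Wightman [11] on the anharmonic oscillator. For our nonlinear equations, the essential point is that a first loss of sign would force a non-real quantity to be real.

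Section 2 collects the classes of functions and the continuation principles that we need. Section 3 treats Majorana's function and his series, and Section 4 the family (1.5). In Section 5 we compare the results with some standard approximations.

## 2. Stieltjes functions and related classes

We write $\mathcal A=\mathbb C\setminus(-\infty,0]$. A smooth function $f$ on $(0,\infty)$ is *completely monotonic* if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem, these functions are the Laplace transforms of positive measures on $[0,\infty)$. They form the class $\mathcal C$.

A positive function $f$ is *logarithmically completely monotonic* if $-(\log f)'\in\mathcal C$. We denote this class by $\mathcal L$. It is contained in $\mathcal C$; see [2, 13].

**Definition 1.** *A Stieltjes function is a function of the form*

$$f(x)=a+\int_{[0,\infty)}\frac{d\mu(s)}{x+s}, \tag{2.1}$$

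*where $a\ge0$ and $\mu$ is a positive measure for which the integral converges when $x>0$.*

We use the following classical characterization; see [2] or [13], Chapter 7.

**Theorem 1.** *A function $f:(0,\infty)\to[0,\infty)$ is a Stieltjes function if and only if it has a holomorphic extension to $\mathcal A$ with $\operatorname{Im}f(z)\le0$ for $\operatorname{Im}z>0$.*

By the Stieltjes inversion formula, $\mu$ has no mass in an open interval $J$ exactly when $f$ extends holomorphically across $-J$ with real values there.

**Definition 2.** *We let $\mathcal T$ denote the class of functions*

$$f(x)=\exp\Big(-\int_{(0,\infty)}\log(1+x/s)\,dU(s)\Big), \tag{2.2}$$

*where $U$ is a positive measure for which the integral converges.*

These are the Laplace transforms of generalized gamma convolutions without drift [3]. Differentiating $\log f$ gives $\mathcal T\subset\mathcal L\subset\mathcal C$.

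Three standard facts will be used repeatedly.

* (F1) Let $f$ be holomorphic near a real point $x_0$ and real on the real axis, with $f'(x_0)\neq0$. Then $\operatorname{Im}f(z)/\operatorname{Im}z$ has the sign of $f'(x_0)$ for non-real $z$ near $x_0$.
* (F2) The stable manifold of a saddle of a real-analytic planar vector field is an analytic curve. If the negative eigenvalue is $-\lambda$, the flow on this curve has the form $\dot\zeta=-\lambda\zeta$ in a suitable real-analytic coordinate $\zeta$; see [9], Chapter I.
* (F3) Suppose that a solution of a holomorphic differential equation is holomorphic in a sector or strip and extends across one point of a bounding line. Solving the equation along that line from this point extends the solution holomorphically across the whole interval of existence. This follows from local existence and the identity theorem.

**Lemma 1.** *Let $F$ be a holomorphic vector field near $w_0\in\mathbb C^k$ with $F(w_0)=0$. Let $w$ be a solution of $\dot w=F(w)$ on a real half-line, with $w(\tau)\to w_0$ as $\tau\to+\infty$. Then $w$ extends holomorphically to a half-strip $\operatorname{Re}\tau>T$, $|\operatorname{Im}\tau|<\pi$, in which it tends uniformly to $w_0$ as $\operatorname{Re}\tau\to+\infty$. The analogous statement holds at $-\infty$.*

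**Proof.** The constant solution $w_0$ exists for all complex times. Hence the flow $\Phi_\zeta(v)$ is holomorphic for $|\zeta|<4$ and $v$ near $w_0$, and $\Phi_\zeta(v)\to w_0$ uniformly for $|\zeta|\le\pi$ as $v\to w_0$. For large real $s$, the formula $w(s+\zeta)=\Phi_\zeta(w(s))$ extends $w$ to a disk about $s$. Two such extensions agree on the intersection of their disks, because they agree on a real interval in it. $\square$

## 3. Majorana's function

We begin on the real axis, where we also need the part $t>1$ of the solution.

**Lemma 2.** *Equation (1.2) has a positive real-analytic solution $u$ on $[0,\infty)$ whose Taylor series at $t=1$ is (1.3). It has the following properties:*

(i) *$u'<0$ and $(tu)'>0$ on $[0,\infty)$;*

(ii) *$u(t)$ lies between $1$ and $t^{-1/2}$ for $t>0$;*

(iii) *$t^{1/2}u(t)\to4/\sqrt{15}$ as $t\to\infty$;*

(iv) *for $0\le t<1$, the formulas (1.4) parametrize the solution of (1.1).*

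**Proof.** The integral curves of (1.2) are orbits of

$$\dot t=\tfrac12t(1-t^2u),\qquad \dot u=4t(tu^2-1).$$

The point $(1,1)$ is a saddle with eigenvalues $(7\pm\sqrt{73})/2$ and stable direction $(1,-a_1)$. By (F2), the stable manifold is locally the graph of an analytic function $u$, whose Taylor series must be (1.3). Put

$$g=tu^2-1,\qquad h=u+7t^2u^2-8t,$$

so that $\dot u=4tg$ and $(tu)^{\textstyle\cdot}=\frac12th$. Along the graph, the $t$-derivatives of $g$ and $h$ at $t=1$ are $1-2a_1>0$ and $6-15a_1<0$. Thus, for $t\ne1$ close to 1,

$$(t-1)g>0,\qquad(1-t)h>0. \tag{3.1}$$

Follow either branch of the stable manifold backward in time. As long as $u>0$ and $(t-1)g\ge0$, the identity $t^2u=t^{3/2}\sqrt{1+g}$ shows that $\dot t$ has the sign of $1-t$, and that

$$|1-t^2u|\ge|1-t^{3/2}|.$$

In particular, the point moves away from $t=1$.

At a zero of $g$ we have $\dot g=u^2\dot t$, so $(t-1)\dot g<0$. At a zero of $h$ the product $tu$ is stationary, whence $\dot h=-(u/t+8)\dot t$ and $(1-t)\dot h<0$. Neither can happen at a first zero reached backward in time from (3.1). Hence (3.1) persists, and it gives $u'<0<(tu)'$ and the bounds (ii). These bounds keep $u$ positive and allow it to be continued to all $t>0$. At $t=1$, statement (i) holds because $0<a_1<1$.

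For $0<t<1$ we have $0<1-tu^2\le1-t^2u$, so that

$$|u'(t)|\le8. \tag{3.2}$$

Therefore $u$ has a finite limit $u(0)>1$. Equation (1.2) is regular at $(0,u(0))$, so $u$ is analytic at 0, with $u'(0)=-8$. This completes (i) and (ii).

For $t>1$ put $Y=t^{1/2}u>1$ and $\varepsilon=t^{-3/2}$. Then

$$t\frac{dY}{dt}=\frac Y2-\frac{8(Y^2-1)}{Y-\varepsilon},\qquad t\frac{d\varepsilon}{dt}=-\frac32\varepsilon, \tag{3.3}$$

and consequently

$$t\frac{d}{dt}Y^2=16-15Y^2-\frac{16\varepsilon(Y^2-1)}{Y-\varepsilon}.$$

The last term is negative, so $Y$ is bounded as $t\to\infty$. That term then tends to zero, and (iii) follows.

Finally, $I(t)\to\infty$ as $t\uparrow1$, because $1-t^2u$ has a simple zero at $t=1$. So in (1.4), $x$ increases from 0 to $\infty$ while $\chi$ decreases from 1 to 0. Using (1.2), we find

$$\frac{d\chi}{dx}=-\Big(\frac3{16}\Big)^{1/3}u\,e^{-8I},\qquad \frac{d^2\chi}{dx^2}=144^{-1/6}\,t^{-1}e^{-10I}=x^{-1/2}\chi^{3/2}.$$

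Uniqueness of the solution of (1.1) is part of Lemma 3 below. $\square$

**Theorem 2.** *The function $u$ extends holomorphically to $\mathcal A$ and satisfies*

$$\operatorname{Im}u(t)<0<\operatorname{Im}\big(tu(t)\big) \tag{3.4}$$

*for $\operatorname{Im}t>0$. There are a number $t_*>0$ and a positive measure $\mu$, with $t_*=\min\operatorname{supp}\mu$, such that*

$$u(t)=\int_{[t_*,\infty)}\frac{d\mu(s)}{t+s}. \tag{3.5}$$

**Proof.** By Lemma 2(i) and (F1), the inequalities (3.4) hold in the upper half of a neighborhood of each point of $[0,\infty)$.

Next apply Lemma 1 to (3.3), with time $\log t$, at the equilibrium $(4/\sqrt{15},0)$. It shows that $u$ extends to a region $|t|>R$, $|\arg t|<\pi$, in which

$$\frac{tu'}{u}=\frac tY\frac{dY}{dt}-\frac12\longrightarrow-\frac12$$

uniformly as $|t|\to\infty$. The derivative of $\arg u$ with respect to $\arg t$ is $\operatorname{Re}(tu'/u)$. After enlarging $R$, we therefore have $-\arg t<\arg u<0$ for $|t|>R$ and $0<\arg t<\pi$, and this is (3.4).

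By compactness, $u$ is holomorphic and satisfies (3.4) in some sector $0<\arg t<\Theta$. Let $\Theta\le\pi$ be maximal, and suppose that $\Theta<\pi$.

We first extend $u$ across the ray $\arg t=\Theta$. Solve (1.2) along this ray, starting from $t=0$, for as long as the solution exists with $t^2u\ne1$. By (F3), this solution gives the boundary values of $u$, so it satisfies

$$\operatorname{Im}u\le0\le\operatorname{Im}(tu). \tag{3.6}$$

Thus $t^2u$ lies in the closed sector $\Theta\le\arg z\le2\Theta$, vertex included. This sector contains no positive number, so there is $\delta>0$ with $|1-t^2u|\ge\delta(1+|t^2u|)$. It follows that

$$|u'|\le\frac8\delta\cdot\frac{1+|t||u|^2}{1+|t|^2|u|}\le\frac8\delta\Big(1+\frac{|u|}{|t|}\Big).$$

So the solution can neither blow up at a finite point nor approach the curve $t^2u=1$. Hence $u$ is holomorphic across the whole ray, and (3.6) holds on it.

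We claim that both inequalities in (3.6) are strict at each point $t\neq0$ of the ray.

Suppose that $u(t)$ is real. Then $u(t)\ge0$, by the second inequality. The function $\operatorname{Im}u$ attains its maximum over the closed sector at $t$. Its radial derivative therefore vanishes and its angular derivative is non-negative, which means that $k=tu'(t)$ is real and $k\ge0$. Now (1.2) reads

$$(8u^2+ku)\,t^2-8t-k=0.$$

This equation in $t$ has real coefficients, a non-negative leading coefficient and a non-positive constant term. All its roots are real, which contradicts $0<\arg t<\pi$.

Suppose instead that $v=tu$ is real at $t$. Then $v\ge0$, by the first inequality. Since $\operatorname{Im}v$ attains its minimum at $t$, we have $tv'=-k$ with $k\ge0$. In terms of $v$, equation (1.2) is $(1-tv)(tv'-v)=8t(v^2-t)$, so

$$8t^2+(kv-7v^2)\,t-(k+v)=0.$$

Again all the roots are real, a contradiction. This proves the claim.

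We already have holomorphy and (3.4) near 0 and for $|t|>R$. On the remaining compact part of the ray, the strict inequalities persist in a neighborhood. So $u$ is holomorphic and satisfies (3.4) in a wider sector, against the choice of $\Theta$. Thus $\Theta=\pi$.

By reflection, $u$ is holomorphic in $\mathcal A$, and Theorem 1 gives the representation (2.1). The constant $a$ is zero by Lemma 2(iii). Since $u$ is real-analytic at 0, the support of $\mu$ stays away from 0. $\square$

We can now settle the convergence of Majorana's series.

**Theorem 3.** *The following statements hold.*

(i) *All the coefficients $a_n$ are positive, and $a_{n+1}/a_n$ increases to $1/(1+t_*)$.*

(ii) *The radius of convergence of (1.3) is $1+t_*$, and $t_*>1/10$.*

(iii) *For $0\le t<1$ and $N\ge1$,*

$$0<u(t)-\sum_{n=0}^{N-1}a_n(1-t)^n\le u(t)\Big(\frac{1-t}{1+t_*}\Big)^N.$$

*In particular, $\chi'(0)=-(3/16)^{1/3}\sum_{n\ge0}a_n$ for the solution of (1.1).*

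(iv) *As $n\to\infty$,*

$$a_n\sim2\Big(\frac{(1+t_*)(1+t_*^3)}{\pi\,t_*^5}\Big)^{1/2}\,n^{-3/2}\,(1+t_*)^{-n}.$$

**Proof.** Expanding (3.5) in powers of $1-t$ gives

$$a_n=\int\frac{d\mu(s)}{(1+s)^{n+1}}>0.$$

By the Cauchy–Schwarz inequality, $a_n^2\le a_{n-1}a_{n+1}$. Moreover $a_n^{1/n}\to1/(1+t_*)$, since $t_*$ is the least point of the support. This proves (i) and gives the radius of convergence. The remainder in (iii) equals

$$\int\Big(\frac{1-t}{1+s}\Big)^N\frac{d\mu(s)}{t+s},$$

and (iii) follows.

By (3.2) and Lemma 2(ii), we have $u(0)\le u(1/4)+2<4$. Put $t=-s$. As long as $0\le s\le1/10$ and $u\le8$,

$$0<\frac{du}{ds}=\frac{8(1+su^2)}{1-s^2u}\le9(1+64s).$$

The integral of the right-hand side over $[0,1/10]$ is $3.78$, so $u$ stays below 8. Hence $u$ is real-analytic on $[-1/10,0]$, and $t_*>1/10$. This completes (ii).

To prove (iv), note that $tu^2-1\neq0$ for $-t_*<t\le0$. By (1.2), $1-t^2u$ cannot vanish there, so it remains positive. Thus $u$ increases to a finite limit $u_*\le t_*^{-2}$ as $t\downarrow-t_*$. If $u_*<t_*^{-2}$, then (1.2) would continue $u$ analytically through $-t_*$, which is impossible because $t_*\in\operatorname{supp}\mu$. Hence $u_*=t_*^{-2}$.

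The inverse function satisfies $dt/du=(1-t^2u)/\big(8(tu^2-1)\big)$. This equation is regular at $(-t_*,u_*)$, and it gives

$$t+t_*=\frac{t_*^5}{16(1+t_*^3)}\,(u-u_*)^2+O\big((u-u_*)^3\big).$$

Near $-t_*$, therefore, $u$ is a holomorphic function of $(t+t_*)^{1/2}$, with

$$u(t)=u_*-4\,t_*^{-5/2}(1+t_*^3)^{1/2}\,(t+t_*)^{1/2}+O(t+t_*).$$

By (3.5), $u$ is holomorphic outside $(-\infty,-t_*]$. So the transfer theorem for a single square-root singularity applies ([6], Section VI.3), and it yields (iv). $\square$

***Remark 1.*** The proof identifies $t_*$. It is the point where the solution, continued to negative $t$, first meets the curve $t^2u=1$. Since $t_*>1/10$, the relative error in $\chi'(0)$ after $N$ terms is less than $(10/11)^N$.

## 4. The Thomas–Fermi family and the class $\mathcal T$

We now fix $\alpha>1$ and $\beta>-2$, and write

$$\kappa=\beta+2,\qquad \nu=\alpha-1,\qquad\gamma=\kappa/\nu.$$

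Let $\lambda$ be the positive root of

$$\lambda^2+(2\gamma+1)\lambda=\kappa(\gamma+1). \tag{4.1}$$

Evaluating the left-hand side at 1 shows that $\lambda\le1$ if and only if $\beta\le0$.

A positive function $\chi$ solves the differential equation in (1.5) if and only if

$$p=-x\chi'/\chi,\qquad m=x^\kappa\chi^\nu$$

satisfy, as functions of $\tau=\log x$,

$$\dot p=p+p^2-m,\qquad\dot m=m(\kappa-\nu p). \tag{4.2}$$

The next lemma is standard. We include a proof in the form needed below.

**Lemma 3.** *Problem (1.5) has a unique positive solution $\chi=\chi_{\alpha,\beta}$, continuous at 0. It has the following properties:*

(i) *$\dot p>0$ on $\mathbb R$, and $p$ increases from $0$ to $\gamma$;*

(ii) *for large $x$ we have $p=\gamma-G(x^{-\lambda})$, where $G$ is real-analytic at 0 with $G(0)=0$ and $G'(0)>0$, and $m\to\gamma(\gamma+1)$;*

(iii) *$m/p\to\max(1-\kappa,0)$ as $x\to0$.*

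**Proof.** The difference of two solutions cannot have a positive maximum, because its second derivative would be positive there. This gives uniqueness.

The point $(\gamma,\gamma(\gamma+1))$ is a saddle of (4.2), with negative eigenvalue $-\lambda$ and stable direction $(1,\,1+2\gamma+\lambda)$. Take the branch of the stable manifold on which $p<\gamma$. It satisfies (ii) by (F2), and near the saddle it lies in the region

$$0<p<\gamma,\qquad0<m<p+p^2.$$

It stays in this region backward in time. Indeed, $m$ cannot vanish, $p$ cannot vanish while $p+p^2>m$, and at a zero of $p+p^2-m$ the derivative of this expression is $-\dot m<0$. So $p$ and $m$ are increasing. As $\tau\to-\infty$ they tend to an equilibrium, which must be $(0,0)$. This proves (i).

Since $\dot m/m\to\kappa$ as $\tau\to-\infty$, the function $m$ is integrable there. So is $p$, because $p\le\dot p+m$. The logarithmic derivative of $e^{-\kappa\tau}m$ is $-\nu p$, so $e^{-\kappa\tau}m$ has a finite positive limit at $-\infty$. After a translation of $\tau$, this limit is 1. Then $\chi=(x^{-\kappa}m)^{1/\nu}$ solves (1.5).

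Finally,

$$\frac mp=-\frac{x\chi''}{\chi'}=\frac{x^{\beta+1}\chi(x)^\alpha}{\int_x^\infty s^\beta\chi(s)^\alpha\,ds}.$$

As $x\to0$, this tends to $-\beta-1=1-\kappa$ if $\beta<-1$, and to 0 otherwise. $\square$

**Lemma 4.** *Let $\beta\le0$. As functions of $\tau$, $p$ and $\log\chi$ extend holomorphically to the strip $|\operatorname{Im}\tau|<\pi$, and $\operatorname{Im}p>0$ for $0<\operatorname{Im}\tau<\pi$.*

**Proof.** Put $\ell=\log m=\kappa\tau+\nu\log\chi$. The pair $(p,\ell)$ solves the system

$$\dot p=p+p^2-e^\ell,\qquad\dot\ell=\kappa-\nu p, \tag{4.3}$$

whose right-hand side is entire.

We first examine the two ends of the strip. By Lemma 3(ii), the solution extends to a right half-strip. Since $\lambda\le1$, fact (F1) gives $\operatorname{Im}p>0$ there for $0<\operatorname{Im}\tau<\pi$. Also $\dot\ell\to0$ as $\operatorname{Re}\tau\to+\infty$, and hence $\operatorname{Im}\ell\to0$.

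At the left end we use $q=m/p$, for which

$$\dot p=p(1+p-q),\qquad\dot q=q(\kappa-1-\alpha p+q).$$

By Lemma 3(iii) and Lemma 1, the solution extends to a left half-strip. There $p\neq0$, and uniformly as $\operatorname{Re}\tau\to-\infty$,

$$p\to0,\qquad\dot p/p\to\min(1,\kappa)\in(0,1].$$

Now integrate vertically from the real axis. For each $\vartheta<\pi$, we obtain $0<\arg p<\pi$ when $0<\operatorname{Im}\tau\le\vartheta$ and $\operatorname{Re}\tau$ is sufficiently negative. In the same way, $\operatorname{Im}\ell\to\kappa\operatorname{Im}\tau$ as $\operatorname{Re}\tau\to-\infty$.

By Lemma 3(i), (F1) and compactness, the solution is holomorphic with $\operatorname{Im}p>0$ in some strip $0<\operatorname{Im}\tau<\Theta$. Let $\Theta\le\pi$ be maximal, and suppose that $\Theta<\pi$. In this strip $\operatorname{Im}\dot\ell=-\nu\operatorname{Im}p<0$. So $\operatorname{Im}\ell$ decreases along horizontal lines and $\operatorname{Re}\ell$ increases along vertical ones. This gives

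$$0<\operatorname{Im}\ell<\kappa\operatorname{Im}\tau,\qquad|\chi(x)|\ge\chi(|x|). \tag{4.4}$$

Solve (4.3) along the line $\operatorname{Im}\tau=\Theta$, from $+\infty$ toward the left. Suppose that the solution ceases to exist at $\tau=\log r_1+i\Theta$, where $r_1>0$. To the right of this point, (F3) shows that $\operatorname{Im}p\ge0$ and that (4.4) holds with weak inequalities.

Consider $Z(r)=\chi(re^{i\Theta})$ for $r>r_1$. It satisfies

$$r^2Z''=mZ,\qquad|m|=r^\kappa|Z|^\nu.$$

As $r\downarrow r_1$, the argument $\operatorname{Im}\ell$ of $m$ is non-decreasing and tends to a limit $\omega$. We have $\omega>0$, since $\operatorname{Im}p>0$ at the right end. Also $\omega\le\kappa\Theta<2\pi$, since $\kappa\le2$. Consequently $\arg Z=(\operatorname{Im}\ell-\kappa\Theta)/\nu$ has a limit $\varphi$ as well. Put

$$V(r)=\operatorname{Re}\big(e^{i(\pi-\omega)/2-i\varphi}Z(r)\big).$$

Then, as $r\downarrow r_1$,

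$$\frac{V}{|Z|}\to\sin\frac\omega2>0,\qquad\frac{r^2V''}{|mZ|}\to-\sin\frac\omega2<0.$$

So $V$ is concave near $r_1$, and therefore bounded above. It follows that $Z$ is bounded near $r_1$, and then so are $Z''$ and $Z'$. By (4.4), $|Z|$ is also bounded away from zero. Hence $p$ and $\ell$ remain bounded and the solution continues past $r_1$, a contradiction.

The solution is thus holomorphic across the whole line $\operatorname{Im}\tau=\Theta$, and $\operatorname{Im}p\ge0$ on it. Suppose that $\operatorname{Im}p=0$ at some point of the line. This is a minimum along the line, so $\operatorname{Im}\dot p=0$ there too. Then $p$ and $m=p+p^2-\dot p$ are both real at that point. The system (4.2) is real and autonomous, so $p$ is real on the whole line. This contradicts its behavior at the right end.

Hence $\operatorname{Im}p>0$ on the line. Together with the information at the two ends, compactness now yields a wider strip, against the choice of $\Theta$. So $\Theta=\pi$, and reflection completes the proof. $\square$

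Lemma 4 leads to the exact range of complete monotonicity in the family (1.5).

**Theorem 4.** *For $\alpha>1$ and $\beta>-2$, the following statements are equivalent:*

(i) $\chi_{\alpha,\beta}\in\mathcal C$;

(ii) $\chi_{\alpha,\beta}\in\mathcal L$;

(iii) $\chi_{\alpha,\beta}\in\mathcal T$;

(iv) $\beta\le0$.

*When they hold, the measure $U$ in (2.2) has total mass $\gamma=(\beta+2)/(\alpha-1)$. Moreover, $\chi_{\alpha,\beta}$ is holomorphic and zero-free in $\mathcal A$, and $\chi_{\alpha,\beta}^{1/\gamma}$ is a Stieltjes function.*

**Proof.** We know that (iii) implies (ii) and that (ii) implies (i). If $\beta>0$, then $\chi''=x^\beta\chi^\alpha$ is positive and tends to 0 as $x\to0$. It is therefore not decreasing, so $\chi\notin\mathcal C$. Thus (i) implies (iv).

Let $\beta\le0$. By Lemmas 3 and 4 and Theorem 1, $\gamma-p$ is a Stieltjes function of $x$. Its limits at 0 and at $\infty$ are $\gamma$ and 0. Its representing measure therefore has the form $s\,dU(s)$, where $U$ is a measure on $(0,\infty)$ of mass $\gamma$. Hence

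$$-\frac{\chi'(x)}{\chi(x)}=\frac{p}{x}=\int\frac{dU(s)}{x+s}.$$

Integrating from 0 to $x$ gives (2.2), which proves (iii).

Formula (2.2) extends $\chi$ to $\mathcal A$ without zeros, and it gives $-\gamma\pi<\arg\chi<0$ in the upper half-plane. By Theorem 1, $\chi^{1/\gamma}$ is a Stieltjes function. $\square$

***Remark 2.*** The Thomas–Fermi function corresponds to $\alpha=3/2$ and $\beta=-1/2$, so that $\gamma=3$. Every positive power of it is completely monotonic, and its cube root is a Stieltjes function.

## 5. Comparisons with standard approximations and some conclusions

By Theorem 4, the Thomas–Fermi function is the Laplace transform of a probability measure $\rho$. The potential is therefore a mixture of Yukawa potentials,

$$\frac{\chi(r)}r=\int\frac{e^{-kr}}r\,d\rho(k).$$

A fit by positive exponentials, such as Molière's, thus has the form of a quadrature rule for $\rho$. Discretizing $\rho$ gives fits of this form with arbitrarily small uniform error. The normalized electron density $\chi''(r)/(4\pi r)$ has the Fourier transform $\int k^2(k^2+|\xi|^2)^{-1}\,d\rho(k)$. The atomic form factor is therefore positive and decreasing, and it is a Stieltjes function of $|\xi|^2$.

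On the boundary $\beta=0$ of the admissible range, the solution is explicit:

$$\chi_{\alpha,0}(x)=(1+cx)^{-\gamma},\qquad c=(\gamma(\gamma+1))^{-1/2}.$$

This is the function underlying the Cauchy class of correlation functions [7]. By Schoenberg's theorem [14], $\chi_{\alpha,\beta}(\|\mathbf x\|^2)$ is positive definite on every $\mathbb R^d$ exactly when $\beta\le0$. Formula (2.2) exhibits each of these functions as a weighted geometric mean of Cauchy functions.

For (1.1), put $B=-\chi'(0)$. Then $\int s^{-1}\,dU(s)=B$, and $\int\log s\,dU(s)=\log144$ because $x^3\chi(x)\to144$. The function $\log(1+x/s)$ is concave in $1/s$ and convex in $\log s$. Jensen's inequality therefore places $\chi$ between two Cauchy functions:

$$(1+Bx/3)^{-3}\le\chi(x)\le(1+144^{-1/3}x)^{-3},\qquad x\ge0.$$

Theorem 2 also justifies accelerating Majorana's series. The $a_n$ are the moments of a positive measure on $[0,1/(1+t_*)]$. By Markov's theorem ([1], Chapter 5), the diagonal Padé approximants of (1.3) converge to $u$ locally uniformly outside $(-\infty,-t_*]$, and in particular at $t=0$.

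We have no closed expression for $t_*$ or for the measures $\mu$ and $U$. Our results concern the neutral atom. For positive ions the solution vanishes at a finite radius, and the arguments above do not apply.
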